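\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The Kobayashi distance on convex domains of finite type]{A short proof of the Kobayashi distance estimate on convex domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of H.~Wang's formula for the Kobayashi distance, up to a bounded additive term, near a convex boundary point of finite type. The lower bound is obtained by measuring a curve in one suitably enlarged convex domain. The same argument gives the required localization, as well as Zimmer's theorem on Gromov hyperbolicity.
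\end{abstract}

\maketitle

\section{Introduction}

Few domains have a Kobayashi distance that can be written down, so near the boundary one looks for a formula that holds up to a bounded error. Balogh and Bonk \cite{BB} found such a formula for strongly pseudoconvex domains. Herbort \cite{He} later estimated invariant distances on pseudoconvex domains of finite type in $\C^2$. Building on both papers, H.~Wang \cite{W} obtained a formula at convex points of finite type. This note gives a short, self-contained proof of his result.

Let $\Omega\subset\C^n$ be smoothly bounded, that is, a bounded domain with $C^\infty$ boundary, and suppose that $\Omega$ is convex near a boundary point $p$ of finite type. Write $K_\Omega$ for the Kobayashi distance, $\delta_\Omega$ for the Euclidean distance to $\partial\Omega$, and $M$ for McNeal's local pseudodistance \cite{M}, which is recalled in Section 3.2. For $x,y\in\Omega$ near $p$, put
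$$g(x,y)=\log\frac{M(x,y)+\delta_\Omega(x)\vee\delta_\Omega(y)}{\sqrt{\delta_\Omega(x)\delta_\Omega(y)}}.$$

\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{main}
Suppose that the smoothly bounded domain $\Omega\subset\C^n$ is convex in a neighborhood of $p\in\partial\Omega$, and that $p$ has finite D'Angelo type. Then there are a neighborhood $U$ of $p$ and a constant $C$ such that
$$|K_\Omega(x,y)-g(x,y)|\le C\qquad\text{for all }x,y\in\Omega\cap U.$$
\end{thm}

The difficulty lies in the lower bound. In \cite{W} it is proved by cutting a curve at dyadic heights, counting the polydisks that the pieces cross, and applying a chain inequality to a small power of $M$. That proof also relies on McNeal's estimates for the polydisks and on Zimmer's localization theorem \cite[Theorem 16.3]{Z}. Two related formulas have appeared since, both for globally convex domains. Lou, Qiao, Wang and Zhong \cite{LQWZ} use a finite-chain quasi-distance equivalent to $M$ and obtain errors that depend only on the type, a refinement we do not pursue. Guo and Wang \cite[Theorem 1.3]{GW} derive a formula involving a weighted Kobayashi length from Gromov hyperbolicity and the theory of uniform spaces.

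The present proof needs only Taylor's formula, supporting hyperplanes, and the Schwarz and Cauchy estimates. Suppose that $\Omega=\{r<0\}$ with $r$ convex. Take a curve of Kobayashi length $T$ from $x$ to $y$, parametrized by arclength, and put $\epsilon=\sqrt{r(x)r(y)}\,e^T$. The Schwarz lemma gives $|r|\le\epsilon e^{-2|s-s_0|}$ along the curve, for some $s_0$. By finite type, the speed of the curve \emph{in the larger convex domain} $\{r<C\epsilon\}$ then decays exponentially in $|s-s_0|$, so its length there is bounded. This forces $M(x,y)\lesssim\epsilon$, which is the lower bound. Applied to a radius of an analytic disc, the same estimate reduces the locally convex case to the convex one.

Several ingredients have precedents. Integrating a power of the boundary distance along a curve is familiar from Gehring--Hayman type estimates; see \cite{BHK} and, for a Euclidean analogue of the lower bound, \cite[Theorem 3.1]{LPW}. T.~Wang and Zimmer \cite{WZ} identified power-rate expansion of the metric towards the boundary as a source of hyperbolicity, and \cite[Proposition 2.2]{GW} uses this expansion to push curves to a fixed depth. Balanced convex sets take the place of polydisks in \cite{LQWZ}. What we add is the argument of Lemma \ref{key} and its use for localization.

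On a convex domain the argument is global. It therefore gives the following theorem of Zimmer \cite{Z} without the local-to-global step of \cite{W}.

\begin{thm}\label{main2}
If $\Omega$ is a smoothly bounded convex domain of finite type, then $(\Omega,K_\Omega)$ is Gromov hyperbolic.
\end{thm}

Section 2 contains notation and two standard estimates. In Section 3 we compare $M$ with the oscillation of $r$ on affine discs. Theorem \ref{main} is proved in Section 4 and Theorem \ref{main2} in Section 5.

\section{Preliminaries}

\subsection{Notation}
We write $\D$ for the unit disc, $B(p,R)$ for an open Euclidean ball, $a\vee b=\max\{a,b\}$ and $a\wedge b=\min\{a,b\}$. The relation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the points, vectors and curves involved, and $a\asymp b$ means $a\lesssim b\lesssim a$. Curves are piecewise smooth.

\subsection{The Kobayashi metric}
The infinitesimal Kobayashi metric is
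$$k_\Omega(z;v)=\inf\{|\xi|:\varphi:\D\to\Omega\text{ holomorphic},\ \varphi(0)=z,\ \xi\varphi'(0)=v\}.$$
The distance $K_\Omega(x,y)$ is the infimum of $\sum_j\artanh t_j$ over finite chains $x=z_0,\dots,z_m=y$ and holomorphic maps $\varphi_j:\D\to\Omega$ with $\varphi_j(0)=z_{j-1}$, $\varphi_j(t_j)=z_j$ and $0\le t_j<1$. By \cite{R}, it is also the integrated form of $k_\Omega$. Each curve $s\mapsto\varphi_j(\tanh s)$ has $k_\Omega$-speed at most $1$. Hence, whenever $T>K_\Omega(x,y)$, there is a curve
\begin{equation}\label{curve}
\gamma:[0,T]\to\Omega\quad\text{from $x$ to $y$ with}\quad k_\Omega(\gamma;\gamma')\le1.
\end{equation}

For a convex domain $G\subsetneq\C^n$, $z\in G$ and $v\in\C^n$, let
$$q_G(z;v)=\inf\{1/\lambda:\lambda>0,\ z+\lambda\D v\subset G\}.$$
Part (a) of the next lemma is Graham's estimate \cite{G}, and (b) is a variant of \cite[Proposition 2]{NTr}.

\begin{lemma}\label{convex}
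\textup{(a)} $q_G\le 2k_G$.

\textup{(b)} If $\gamma$ is a curve in $G$ from $x$ to $y$, then $q_G(x;y-x)\le\exp\int q_G(\gamma;\gamma')\,ds$.
\end{lemma}

\begin{proof}
Let $f$ range over the complex affine functions with $\re f>0$ on $G$. Then $G$ is the intersection of the half-spaces $\{\re f>0\}$, and the disc $z+\lambda\D v$ lies in such a half-space exactly when $\lambda|df(v)|\le\re f(z)$. Thus
$$q_G(z;v)=\sup_f\frac{|df(v)|}{\re f(z)}.$$
For holomorphic $\varphi:\D\to G$, the Schwarz lemma for the half-plane gives $|df(\varphi'(0))|\le2\re f(\varphi(0))$. This proves (a).

For (b), add an imaginary constant to $f$ so that $f(x)>0$. Since $|(\log f\circ\gamma)'|\le q_G(\gamma;\gamma')$, we have $f(y)/f(x)=e^w$ with $|w|\le\int q_G(\gamma;\gamma')\,ds$. Hence $|df(y-x)|/\re f(x)=|e^w-1|\le e^{|w|}$.
\end{proof}

\section{Convex boundary points of finite type}

Let $\Omega$ and $p$ be as in Theorem \ref{main}. As in \cite{M,W}, after a unitary change of coordinates $\Omega$ is defined near $p$ by $r=\re z_1+F(\im z_1,z_2,\dots,z_n)$, with $F$ smooth and convex. Replace $r$ by the supremum of its tangent affine functions at the points of a small closed ball about $p$. This does not change $r$ on that ball. From now on we use only that \emph{$r$ is convex and Lipschitz on $\C^n$, and is a smooth defining function for $\Omega$ near $p$.} The convex domain $D=\{r<0\}$ coincides with $\Omega$ near $p$, and $|r|\asymp\delta_\Omega$ there.

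\subsection{The oscillation on affine discs}
Define
$$\mu(x,v)=\max_{|\zeta|\le1}|r(x+\zeta v)-r(x)|.$$
Since $r(x+w)+r(x-w)\ge2r(x)$, the absolute value can be omitted. So $\mu(x,\cdot)$ is convex, $\mu(x,\zeta v)\le|\zeta|\mu(x,v)$ for $|\zeta|\le1$, and for $t>r(x)$,
\begin{equation}\label{dict}
q_{\{r<t\}}(x;v)\le1\quad\Longleftrightarrow\quad\mu(x,v)\le t-r(x).
\end{equation}

Fix an integer $L$ not less than the type of $p$. The type enters only through the following lemma, which is a form of estimates in \cite{BNW,M}.

\begin{lemma}\label{doubling}
There is a ball $B$ centered at $p$ such that, for $x\in\overline B$, $v\in\C^n$ and $\lambda\ge1$,
\begin{gather}
\mu(x,\lambda v)\lesssim\lambda^L\mu(x,v),\label{dbl}\\
|v|^L\wedge|v|\lesssim\mu(x,v)\lesssim|v|.\label{size}
\end{gather}
\end{lemma}

\begin{proof}
For $|v|=1$, let $Q(\zeta)=\sum_{1\le j+k\le L}a_{jk}\zeta^j\bar\zeta^k$ be the Taylor polynomial of $r(x+\zeta v)-r(x)$, and put $S(t)=\sum|a_{jk}|t^{j+k}$. No complex line has contact of order greater than $L$ with $\partial\Omega$ at $p$, so $S(1)>0$ when $x=p$. By continuity and compactness, $S(1)\asymp1$ for all unit $v$ and all $x$ in a small ball $\overline B$. In particular $S(t)\gtrsim t^L\wedge t$.

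All norms on the polynomials of degree at most $L$ are equivalent. Applied to $\zeta\mapsto Q(t\zeta)$, this gives $\max_{|\zeta|\le t}|Q|\asymp S(t)$. The Taylor remainder is $O(t^{L+1})$, so $\mu(x,tv)\asymp S(t)$ for $t$ up to some fixed $t_0>0$. For $t\ge t_0$, convexity and the Lipschitz bound give $\mu(x,tv)\asymp t$. As $S(t)/t$ is nondecreasing and $S(t_0)\asymp t_0$, these two estimates combine to
$$\mu(x,tv)\asymp S(t)\wedge t\qquad(t>0).$$
Both claims follow, since $S(\lambda t)\le\lambda^LS(t)$.
\end{proof}

We shrink $B=B(p,3R)$ so that $\Omega\cap\overline B=D\cap\overline B$.

\subsection{The polydisks and the local pseudodistance}
Let $x\in B$, $\epsilon>0$ and $G=\{r<r(x)+\epsilon\}$. Choose orthonormal vectors $e_1,\dots,e_n$ and numbers $\tau_j>0$ successively, so that $x+\tau_je_j$ is a point nearest to $x$ in $\partial G\cap(x+E_j)$. Here $E_j$ is the complex orthogonal complement of $e_1,\dots,e_{j-1}$. This is the minimal basis used in \cite{W}; see also \cite{NPT}. Set
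$$P(x,\epsilon)=\Big\{x+\sum_jw_j\tau_je_j:|w_j|\le1\Big\},\qquad M(x,y)=\inf\{\epsilon>0:y\in P(x,\epsilon)\}.$$
By \eqref{size} the nearest points exist, and $\tau_j\lesssim\epsilon^{1/L}$ for $\epsilon\le1$. Thus the small polydisks near $p$ are not affected by the way $r$ was extended.

The next lemma holds for any choice of the nearest points. Its proof is the usual triangular argument for minimal bases, as in \cite{NPZ,NTr}.

\begin{lemma}\label{compare}
$M(x,y)\asymp\mu(x,y-x)$ for $x,y\in B$.
\end{lemma}

\begin{proof}
The set $W=\{v:\mu(x,v)\le\epsilon\}$ is convex and balanced, and it contains the closed ball of radius $\tau_j$ in $E_j$. In particular $\frac1n(P(x,\epsilon)-x)\subset W$.

For the opposite inclusion, fix $j$. A supporting hyperplane of $G$ at $x+\tau_je_j$ gives a complex linear form $\ell$ with $\re\ell(\tau_je_j)=1$ and $\re\ell\le1$ on $W$. As $W$ is balanced, $|\ell|\le1$ on $W$. Applied to the ball in $E_j$, this forces $\ell(\tau_je_j)=1$ and $\ell(e_i)=0$ for $i>j$. Also $|\ell(\tau_ie_i)|\le1$ for $i<j$. So every $\sum w_i\tau_ie_i\in W$ satisfies $|w_j|\le1+\sum_{i<j}|w_i|$, and by induction $|w_j|\le2^{j-1}$. Thus $W\subset2^n(P(x,\epsilon)-x)$.

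The two inclusions give $\mu(x,(y-x)/n)\le M(x,y)\le\mu(x,2^n(y-x))$. Now use \eqref{dbl}.
\end{proof}

\section{Estimates of the Kobayashi distance}

Put $\rho(x,y)=\mu(x,y-x)+|r(x)|+|r(y)|$. By Lemma \ref{compare}, Theorem \ref{main} is equivalent to
\begin{equation}\label{goal}
e^{K_\Omega(x,y)}\asymp\frac{\rho(x,y)}{\sqrt{r(x)r(y)}}\qquad(x,y\in\Omega\cap U).
\end{equation}
The following lemma is the main step. The case $A=0$ suffices when $\Omega$ is convex; the constant $A$ will absorb the error of localization.

\begin{lemma}\label{key}
Let $A\ge0$, and let $\gamma:[0,T]\to D\cap\overline B$ be a curve from $x$ to $y$ with $k_D(\gamma;\gamma')\le1+A|r(\gamma)|$. Then, with constants that may depend on $A$,
\begin{equation}\label{lower}
\rho(x,y)\lesssim\sqrt{r(x)r(y)}\,e^T.
\end{equation}
In particular, by \eqref{size} and the boundedness of $r$ on $\overline B$,
\begin{equation}\label{escape}
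|x-y|^L\lesssim\sqrt{|r(x)|}\,e^T.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=|r\circ\gamma|$, so that $1+Ah\asymp1$. Lemma \ref{convex}(a) and \eqref{dict}, with $t=0$, give
\begin{equation}\label{speed}
\mu\Big(\gamma,\frac{\gamma'}{2(1+Ah)}\Big)\le h.
\end{equation}
Since $|r(z+uw)-r(z)|\le u\,\mu(z,w)$ for $0\le u\le1$, it follows that $|h'|\le2h(1+Ah)$ almost everywhere. This says that $\log\frac{h}{1+Ah}$ is $2$-Lipschitz. Put $\epsilon=\sqrt{h(0)h(T)}\,e^T$, and define $s_0\in\mathbb R$ by $h(0)e^{2s_0}=\epsilon$. Then
\begin{equation}\label{tent}
h(s)\lesssim h(0)e^{2s}\wedge h(T)e^{2(T-s)}=\epsilon e^{-2|s-s_0|}.
\end{equation}

Let $\lambda(s)=e^{2|s-s_0|/L}$. By \eqref{dbl}, \eqref{speed} and \eqref{tent},
$$\mu(\gamma,\lambda\gamma')\lesssim\lambda^Lh\lesssim\epsilon,$$
say $\mu(\gamma,\lambda\gamma')\le C_1\epsilon$. In the convex domain $G=\{r<C_1\epsilon\}$ we therefore have $q_G(\gamma;\gamma')\le1/\lambda$, by \eqref{dict}. Hence
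$$\int_0^Tq_G(\gamma;\gamma')\,ds\le\int_{-\infty}^{\infty}e^{-2|s-s_0|/L}\,ds=L.$$
Lemma \ref{convex}(b) gives $q_G(x;y-x)\le e^L$, that is,
$$\mu\big(x,e^{-L}(y-x)\big)\le C_1\epsilon+h(0).$$
Since $h(0)+h(T)\lesssim\epsilon$ by \eqref{tent}, one more use of \eqref{dbl} gives $\rho(x,y)\lesssim\epsilon$.
\end{proof}

Let $B'=B(p,R)$. Localization estimates of the following kind go back to \cite{R,FR}; see also \cite{Z,NTh}. Here Lemma \ref{key} replaces the usual peak functions.

\begin{lemma}\label{local}
There is $A\ge0$ such that $k_D(z;v)\le(1+A|r(z)|)\,k_\Omega(z;v)$ for all $z\in\Omega\cap\overline{B'}$ and $v\in\C^n$.
\end{lemma}

\begin{proof}
Let $\varphi:\D\to\Omega$ be holomorphic with $\varphi(0)=z$. We must show that $k_D(z;\varphi'(0))\le1+A|r(z)|$. This is clear if $\varphi(\D)\subset B$. Otherwise, let $a\in\D$ be a point of least modulus with $\varphi(a)\notin B$. Then $\psi(\zeta)=\varphi(a\zeta)$ maps $\D$ into $D\cap B$, so $k_D(z;\varphi'(0))\le1/|a|$.

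Let $d$ be the diameter of $\Omega$. The Schwarz lemma gives $2R\le|\varphi(a)-z|\le d|a|$, so $|a|\gtrsim1$. The Cauchy estimate gives $|\varphi'(\zeta)|\le d/(1-|a|)$ for $|\zeta|\le|a|$. So for $t=1-(1-|a|)R/d\in(0,1)$ we have $|\varphi(a)-\psi(t)|\le R$, and hence $|\psi(t)-z|\ge R$. Apply \eqref{escape}, with $A=0$, to the curve $\psi(\tanh s)$, $0\le s\le\artanh t$:
$$R^{2L}\lesssim|r(z)|\,\frac{1+t}{1-t}\lesssim\frac{|r(z)|}{1-|a|}.$$
Therefore $1/|a|-1\lesssim1-|a|\lesssim|r(z)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\subset B(p,R/2)$ be a small ball about $p$, and let $x,y\in\Omega\cap U$. We prove \eqref{goal}.

\smallskip
\emph{The upper bound.} As in \cite{BB,W}, we first move both points inward. For $z\in\Omega$ near $\partial\Omega$, let $\nu_z$ be the inner unit normal at the boundary point nearest to $z$. The ball of some fixed radius $R_0$, internally tangent to $\partial\Omega$ at that point, lies in $\Omega$. Write $\delta=\delta_\Omega(z)$. For $\delta\le t\le R_0/2$, the distance along a radius of this ball gives
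\begin{equation}\label{normal}
K_\Omega(z,z+t\nu_z)\le\frac12\log\frac{(2R_0-\delta)(\delta+t)}{\delta\,(2R_0-\delta-t)}\le\frac12\log\frac{4t}{\delta}.
\end{equation}

Choose $c>0$ such that $dr_w(u)\le-c$ for all $w$ near $p$ and all vectors $u$ near the inner unit normal at $p$. Put
$$t=\delta_\Omega(x)\vee\delta_\Omega(y)+c^{-1}\mu\big(x,2(y-x)\big).$$
Then $t\lesssim\rho(x,y)$ by \eqref{dbl}, and $t$ is small when $U$ is. For $|\zeta|<2$, let
$$\psi(\zeta)=x+\zeta(y-x)+t\big(\nu_x+\zeta(\nu_y-\nu_x)\big).$$
If $U$ is small enough, then $\psi(\zeta)\in B$, and the vector multiplying $t$ is near the inner normal at $p$. Consequently
$$r(\psi(\zeta))\le r\big(x+\zeta(y-x)\big)-ct\le r(x)+\mu\big(x,2(y-x)\big)-ct<0.$$
So $\psi$ maps $2\D$ into $\Omega$, with $\psi(0)=x+t\nu_x$ and $\psi(1)=y+t\nu_y$. Together with \eqref{normal}, this gives
$$K_\Omega(x,y)\le\log\frac{4t}{\sqrt{\delta_\Omega(x)\delta_\Omega(y)}}+\artanh\frac12,$$
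which is the upper bound in \eqref{goal}.

\smallskip
\emph{The lower bound.} Let $T>K_\Omega(x,y)$, and take $\gamma$ as in \eqref{curve}. By Lemma \ref{local}, every subarc of $\gamma$ contained in $\overline{B'}$ satisfies the hypothesis of Lemma \ref{key}. If $\gamma$ stays in $\overline{B'}$, we obtain \eqref{lower} at once. Otherwise, let $s_1\le s_2$ be the first and last times at which $\gamma$ meets $\partial B'$. The points $x,y$ are at distance at least $R/2$ from $\partial B'$. Applying \eqref{escape} to $\gamma|_{[0,s_1]}$ and to the reverse of $\gamma|_{[s_2,T]}$ gives
$$1\lesssim\sqrt{|r(x)|}\,e^{s_1},\qquad1\lesssim\sqrt{|r(y)|}\,e^{T-s_2}.$$
Since $\rho(x,y)\lesssim1$, their product gives \eqref{lower} in this case too. Letting $T\downarrow K_\Omega(x,y)$ completes the proof.
\end{proof}

\section{Gromov hyperbolicity}

\begin{defn}
A metric space $(X,d)$ is \emph{Gromov hyperbolic} if there is $C$ such that any four points $x_1,\dots,x_4$ satisfy
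$$d_{12}+d_{34}\le(d_{13}+d_{24})\vee(d_{14}+d_{23})+C,\qquad d_{ij}=d(x_i,x_j).$$
\end{defn}

Let $\Omega$ be as in Theorem \ref{main2}, with $0\in\Omega$, and now let $r+1$ be its Minkowski functional. Then $D=\Omega$, $|r|\asymp\delta_\Omega$ on $\Omega$, and $r$ has the properties required in Section 3 at every boundary point.

\begin{lemma}\label{global}
For this $r$, \eqref{dbl} holds for all $x\in\C^n$, and \eqref{goal} holds for all $x,y\in\Omega$.
\end{lemma}

\begin{proof}
By compactness, \eqref{dbl} holds uniformly for $x\in\partial\Omega$, with a single $L$. It extends to all $x$ by the identity $\mu(tx,tv)=t\mu(x,v)$, $t>0$, and by continuity at $x=0$. So the proof of \eqref{lower}, with $A=0$, applies to every curve \eqref{curve}. This gives the lower bound.

The upper bound has been proved when $x,y$ both lie in one of finitely many balls $U$ covering $\partial\Omega$. For the remaining pairs, either $|r(x)|\gtrsim1$, or $x$ is near $\partial\Omega$ and $|x-y|\gtrsim1$. In both cases $\rho(x,y)\gtrsim1$, in the second by \eqref{size}. It then suffices to add the estimates $K_\Omega(0,z)\le\frac12\log(1/|r(z)|)+C$ for $z=x,y$. These follow from \eqref{normal} with $t=R_0/2$ and compactness.
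\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $K_\Omega$ is symmetric, Lemma \ref{global} shows that $\rho(x,y)\asymp\rho(y,x)$. The point $x+\zeta v$ is the midpoint of $2x-z$ and $z+2\zeta v$, so convexity of $r$ gives
$$\mu(x,v)\le\mu(x,z-x)+\tfrac12\mu(z,2v).$$
By convexity of $\mu(x,\cdot)$ and \eqref{dbl}, also $\mu(x,y-x)\lesssim\mu(x,z-x)+\mu(x,y-z)$. Taking $v=y-z$, we get $\rho(x,y)\lesssim\rho(x,z)+\rho(z,y)$.

We finish as in \cite{BB}. Given four points, put $\rho_{ij}=\rho(x_i,x_j)$. After exchanging $x_1$ with $x_2$ or $x_3$ with $x_4$, we may assume that $\rho_{13}$ is the least of $\rho_{13},\rho_{14},\rho_{23},\rho_{24}$. Then $\rho_{12}\lesssim\rho_{23}$ and $\rho_{34}\lesssim\rho_{14}$, so
$$\rho_{12}\rho_{34}\lesssim\rho_{13}\rho_{24}\vee\rho_{14}\rho_{23}.$$
Divide by $\sqrt{r(x_1)r(x_2)r(x_3)r(x_4)}$, take logarithms, and apply \eqref{goal}.
\end{proof}

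\end{document}
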